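\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}

\begin{center}
{\bf Classification and Stability of Chiral Kinks in Nonlinear\\
Diffusive and Dispersive Media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

Bazeia and Raposo found chiral kinks of generalized Korteweg-de Vries-Burgers-Huxley equations by tuning the nonlinearities to one another. We remove the tuning. For arbitrary flux and diffusion, any monostable source and dispersion of any size, we determine all monotone kinks of one handedness. Their velocities fill a closed half-line whose endpoint is given by a min-max formula, and each velocity carries exactly one kink. None of these kinks has an unstable eigenvalue in the natural weighted space. For constant or zero viscosity we prove nonlinear asymptotic stability, including for pushed and pulled kinks; only the threshold between these two types is left out. Without diffusion, waves of the opposite handedness are spectrally unstable. We obtain exact minimal velocities for the $\phi^4$ example and for the KdV-Burgers-Fisher equation.

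\section{Introduction}

Fronts that carry a medium from an unstable state to a stable one occur in combustion, population dynamics and pattern formation \cite{saa}. In diffusive media they are well understood. Their velocities form a half-line, the smallest one obeys the min-max formula of Hadeler and Rothe \cite{hr}, and they are stable in weighted norms \cite{sat,gal}. This theory uses the phase plane, the maximum principle and Sturm's theorem, none of which applies once the medium is also dispersive.

The model that combines these effects is the generalized KdV-Burgers-Huxley (gKdVBH) equation of Bazeia and Raposo \cite{br},
\begin{equation}\label{pde}
u_t+f(u)_x+g(u)_{xx}-\delta\,u_{xxx}=h(u)~,
\end{equation}
with smooth $f$, $g$ and $h$. For $g=0$ it is called the gKdVH equation. Under the constraint $f=hh'$ they solved the latter through $u_x=\pm h(u)/\sqrt\delta$, obtaining one kink for each sign, and they related such solutions to relativistic scalar field theories. They did not study stability.

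Later work on fronts of Eq.~(\ref{pde}) with a source has also concerned special solutions, such as those of Ko\c{c}ak for the KdV-Burgers-Fisher (KdVBF) equation \cite{koc}. Small periodic waves of that equation and of its generalizations are unstable \cite{fnp,kp}. The closest rigorous existence results that we know treat $f=g=0$: Kopell and Howard \cite{kh} and Toland \cite{tol} constructed heteroclinic orbits, not necessarily monotone, and Toland proved uniqueness for a class of sources. Fronts with dispersion of higher order were explored numerically in Ref.~\cite{gala}, and monotone fronts with a term $u_{xxt}$ were constructed in Ref.~\cite{cao}. For parabolic equations of higher order, Avery and Scheel \cite{as} proved nonlinear stability of pulled fronts, assuming their existence and spectral stability; these assumptions were verified for a small fourth order term in Ref.~\cite{ag}. The recent stability theorems for KdV-Burgers shocks \cite{bbhy,ceks} have $h=0$. Here we prove existence, uniqueness and stability with no tuning, no small parameter and no spectral assumption.

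We consider waves between two consecutive simple zeros of $h$. After an affine change of $u$, and $x\to-x$ if necessary,
\begin{equation}\label{hyp}
\delta>0~,\quad h(0)=h(1)=0~,\quad h>0\ \mbox{on}\ (0,1)~,\quad h'(0)>0>h'(1)~.
\end{equation}
We assume this throughout and write $b=-g'$, which may change sign. A {\em kink} is a nondecreasing solution $u=\phi(y)$, $y=x+ct$, such that $(\phi,\phi',\phi'')$ goes from $(0,0,0)$ at $-\infty$ to $(1,0,0)$ at $+\infty$. Thus $c$ is the velocity towards the left, and
\begin{equation}\label{ode}
\delta\phi'''+(b(\phi)\phi')'-(c+f'(\phi))\phi'+h(\phi)=0~.
\end{equation}
If $\phi'=p(\phi)$, this equation becomes
\begin{equation}\label{S}
S[p]:=\delta\,(pp')'+(bp)'-f'+\frac hp=c~.
\end{equation}
Let $\cP$ be the set of $p\in C^2(0,1)$ such that $p'$ is bounded and $p/[u(1-u)]$ lies between two positive constants. At the end states $j=0,1$ we define
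\[
\gamma_j(\mu)=\delta\mu^2+b(j)\mu-f'(j)+\frac{h'(j)}{\mu}~,\qquad
\chi_j(\mu)=\mu\,[\gamma_j(\mu)-c]~.
\]
The cubic $\chi_j$ is the characteristic polynomial of Eq.~(\ref{ode}) at $u=j$. The function $\gamma_0$ is strictly convex for $\mu>0$, with minimum $c_0=\gamma_0(\eta)$. Likewise $\gamma_1$ is strictly convex for $\mu<0$, with minimum $c_1$.

\medskip\noindent{\bf Theorem 1.} {\em A kink with velocity $c$ exists if and only if
\begin{equation}\label{minmax}
c\ \ge\ c_*:=\min_{p\in\cP}\ \sup_{0<u<1}S[p](u)~,
\end{equation}
and $c_*\ge\max(c_0,c_1)$. The kink is unique up to translation. It solves $\phi'=p_c(\phi)$, where $p_c\in\cP\cap C^1[0,1]$ and $p_c\le p$ for every $p\in\cP$ with $S[p]\le c$. Moreover, $c=c_*$ if and only if
\begin{equation}\label{crit}
p_c'(j)\,\gamma_j'(p_c'(j))\ge0\qquad\mbox{for $j=0$ or for $j=1$}~.
\end{equation}}

Every kink is therefore the kink of a scalar field theory, $\phi''=dU/d\phi$, with potential $U=p_c^2/2$ between the vacua. In this way the mapping of Ref.~\cite{br} extends to all $f$ and $g$.

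For $c\ge c_0$ the roots of $\chi_0$ are $\mu_n<0<\mu_-\le\eta\le\mu_+$. We call a kink {\em steep} if $\phi'=O(e^{\mu_+y})$ as $y\to-\infty$. By (\ref{crit}), only the slowest kink can be steep. A kink is {\em pushed} if it is steep and $c>c_0$, and {\em pulled} if it is not steep and $c=c_0$. A steep kink with $c=c_0$ is a {\em threshold} kink. Since $u=0$ is unstable, perturbations must decay ahead of the kink, and we measure them with the weight $\omega=1+e^{-\eta y}$. The linearized operator is
\[
Lv=\delta v'''+(b(\phi)v)''-[(c+f'(\phi))v]'+h'(\phi)v~.
\]

\medskip\noindent{\bf Theorem 2.} {\em Let $\phi$ be any kink and $\re\lambda\ge0$. Suppose that $v\ne0$ solves $Lv=\lambda v$, with $v\in L^2(0,\infty)$ and $e^{-\eta y}v=o(|y|)$ as $y\to-\infty$. Then $\lambda=0$, the kink is steep, and $v$ is a multiple of $\phi'$. For a pushed kink, $Lv=\phi'$ has no solution with $\omega v\in L^2$.}

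\medskip\noindent{\bf Theorem 3.} {\em Let $g=-\nu u$ with $\nu\ge0$, and let $\phi$ be any kink other than a threshold kink. If $\varepsilon=\|\omega\,(u(\cdot,0)-\phi)\|_{H^2}$ is small enough, the solution of Eq.~(\ref{pde}) exists for all $t\ge0$. There is a shift $s_\infty=O(\varepsilon)$, equal to zero unless the kink is pushed, such that $R(y,t)=\omega(y)\,[u(y-ct-s_\infty,t)-\phi(y)]$ obeys
\begin{align*}
&\|R\|_{H^2}\le C\varepsilon\,e^{-\kappa t}&&\mbox{if }c>c_0~,\\
&\|R\|_{H^2}\le C\varepsilon\quad\mbox{and}\quad\lim_{t\to\infty}\|R\|_{L^\infty}=0&&\mbox{if the kink is pulled}~,
\end{align*}
with constants $C,\kappa>0$ independent of the data.}

\medskip
We begin with two examples, the gKdVH equation in Sec.~\ref{sec:H} and the KdVBF equation in Sec.~\ref{sec:F}. Theorems 1, 2 and 3 are then proved, independently of the examples, in Secs.~\ref{sec:gen}, \ref{sec:lin} and \ref{sec:non}. Sec.~\ref{sec:con} lists what remains open.

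\section{The gKdVH Equation}\label{sec:H}

Take $g=0$ and $f=hh'$, as in Ref.~\cite{br}. The function $p=h/\sqrt\delta$ gives $S[p]=\sqrt\delta$, which is the kink found there. By Theorem 1 it is one member of a continuous family. All members move to the left, since integration of Eq.~(\ref{S}) gives $c=\int_0^1(h/p_c)\,du>0$.

At $\mu=h'(j)/\sqrt\delta$ we have $\mu\gamma_j'(\mu)=2h'(j)^2-\sqrt\delta$. Hence the explicit kink is the slowest one if and only if
\begin{equation}
\delta\le4\max\{h'(0)^4,\,h'(1)^4\}~.
\end{equation}
If $\delta<4h'(0)^4$, then $p'(0)=\mu_+>\eta$ and the kink is pushed. If $\delta>4h'(0)^4$, then $p'(0)=\mu_-<\eta$. In both cases $c>c_0$, so the explicit kink is exponentially stable for every $\delta\ne4h'(0)^4$. In the pushed case $\omega\phi\in H^2(-\infty,0)$, so Theorem 3 covers data that vanish identically on a left half-line. The dynamics then selects the velocity $\sqrt\delta$.

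The $\phi^4$ example of Ref.~\cite{br} becomes $h=ku(1-u)$, $k>0$, in our normalization. Here $\eta=(k/2\delta)^{1/3}$ and
\[
S[\eta u(1-u)]=c_0-6(\delta\eta^2-k^2)\,u(1-u)~.
\]
This is at most $c_0$ when $\delta\ge4k^4$. We thus know the minimal velocity for every dispersion:
\begin{equation}
c_*=\begin{cases}\sqrt\delta~,&\delta\le4k^4~,\\[2pt]
3(\delta k^2/4)^{1/3}-k^2~,&\delta\ge4k^4~.\end{cases}
\end{equation}

Now let $g=0$, let $f$ be arbitrary, and consider a wave of the opposite handedness, which tends to $0$ as $y\to+\infty$. The second solution of Ref.~\cite{br}, $u_x=-h/\sqrt\delta$, is of this type. The corresponding norms are $\|(1+e^{\beta y})v\|_{L^2}$ with $\beta\ge0$. Long wave packets $e^{(-\beta+i\xi)y}$ placed far to the right show that $\chi_0(-\beta+i\xi)$ lies in the spectrum of $L$ for all real $\xi$. But
\[
\re\chi_0(-\beta+i\xi)=\chi_0(-\beta)+3\delta\beta\xi^2~.
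\]
This equals $h'(0)>0$ for $\beta=0$ and is unbounded above for $\beta>0$. No such weight stabilizes these waves, so the chirality of the gKdVH equation also shows in its stability.

\section{The KdVBF Equation}\label{sec:F}

Consider next
\begin{equation}
u_t+\alpha uu_x-\nu u_{xx}-\delta u_{xxx}=ku(1-u)~,\qquad\nu\ge0~,\quad k>0~.
\end{equation}
The three theorems apply for every real $\alpha$. The number $\eta$ is the positive root of $2\delta\eta^3+\nu\eta^2=k$, and $c_0=3\delta\eta^2+2\nu\eta$. We find
\[
S[\eta u(1-u)]=c_0-6\delta\eta^2u(1-u)-(\alpha+2\nu\eta)\,u~.
\]
Therefore
\begin{equation}\label{kdvbf}
c_*=3\delta\eta^2+2\nu\eta\qquad\mbox{whenever}\quad\alpha\ge-2\nu\eta~.
\end{equation}
For $\nu=0$ we have $c_1=c_0-\alpha$, and the same trial function gives $c_*=3(\delta k^2/4)^{1/3}+\max(0,-\alpha)$ for all $\alpha$.

In the range (\ref{kdvbf}) the slowest kink is pulled. Indeed, if it were steep, variation of constants in Eq.~(\ref{ode}) would give $\phi=K_1e^{\eta y}+K_2e^{2\eta y}+O(e^{3\eta y})$ with $K_1>0$. Then $p_{c_0}=\eta u+p_2u^2+O(u^3)$, and both expansions may be differentiated. The term of order $u$ in Eq.~(\ref{S}) gives
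\[
(4\delta\eta+\nu)(p_2+\eta)=6\delta\eta^2+\alpha+2\nu\eta>0~.
\]
This contradicts the bound $p_{c_0}\le\eta u(1-u)$ of Theorem 1. So for $\alpha\ge-2\nu\eta$ all kinks, the slowest included, are nonlinearly asymptotically stable, for every $\delta>0$ and $\nu\ge0$.

\section{The gKdVBH Equation}\label{sec:gen}

We now prove Theorem 1. Taking $u$ as the independent variable is a classical reduction, and formula (\ref{minmax}) is modelled on Ref.~\cite{hr}. The reason it survives dispersion is that the second order equation (\ref{S}) has a comparison principle, although Eq.~(\ref{pde}) has none. We write $D=d/dy$.

\medskip\noindent{\em Behavior at the ends.}
Let $\phi$ be a kink. If $\phi'$ vanished at some point, then $\phi''=0$ and $\phi'''\ge0$ there. Eq.~(\ref{ode}) would force $h(\phi)=0$, and $\phi$ would be constant. Hence $\phi'=p(\phi)>0$.

Writing $h(\phi)=[h(\phi)/\phi]\,\phi$, we regard Eq.~(\ref{ode}) as a linear system for $X=(\phi,\phi',\phi'')$ whose matrix converges as $y\to-\infty$. Perron's theorem \cite[Ch.~X]{har} states that, for a nonzero solution of such a system, $X/|X|$ approaches the sum of the generalized eigenspaces of the limit matrix whose eigenvalues have one fixed real part $\sigma$. Given $y_i\to-\infty$, a subsequence of $\phi(y_i+\cdot)/|X(y_i)|$ therefore converges in $C^3_{\rm loc}$ to a nonzero solution $q$ of $\chi_0(D)q=0$, built from roots with real part $\sigma$.

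The limit $q$ is nonnegative and nondecreasing on the whole line, so $\sigma\ge0$. As $\chi_0(0)>0$, one root of $\chi_0$ is negative and does not contribute. The other two must be real, because $q$ does not change sign. Thus $q=(A+By)e^{\sigma y}$ with $\sigma$ a positive root, and $q\ge0$ gives $B=0$. It follows that $\phi^{(i)}/\phi\to\sigma^i$ for $i\le3$. The same argument applies to $1-\phi$ at $+\infty$. We conclude that
\begin{equation}\label{ends}
p\in\cP\cap C^1[0,1]~,\qquad p'(0)>0>p'(1)~,\qquad\gamma_j(p'(j))=c~.
\end{equation}
In particular $c\ge\max(c_0,c_1)$, and $\phi$ reaches its limits exponentially. The functions
\begin{equation}\label{rm}
r=\phi''/\phi'~,\qquad m=h(\phi)/\phi'>0
\end{equation}
tend to $p'(j)$ and $h'(j)/p'(j)$ at the two ends, and $r'\to0$.

\medskip\noindent{\em Comparison.}
Let $p_1,p_2\in\cP$ satisfy $S[p_1]\ge S[p_2]$. We claim that $p_1\le p_2$. Otherwise let $(u_1,u_2)$ be a component of the set $\{p_1>p_2\}$, and put
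\[
J=\delta(p_1p_1'-p_2p_2')+b\,(p_1-p_2)~.
\]
On this interval $J'\ge h\,(1/p_2-1/p_1)>0$. At an interior endpoint $J=\delta p_1(p_1-p_2)'$, while $J\to0$ at $u=0$ and $u=1$. So $J(u_1)\ge0\ge J(u_2)$, a contradiction. This proves that the kink is unique and that $p_c\le p$ whenever $S[p]\le c$.

\medskip\noindent{\em Existence.}
Define $c_*$ by (\ref{minmax}), for the moment with an infimum. Since $S[u(1-u)]$ is bounded, $c_*<\infty$. By (\ref{ends}) every kink has $c\ge c_*$.

Let $c>c_*$ and choose $\bar p\in\cP$ with $S[\bar p]\le c$. For small $\epsilon>0$ the function $\underline p=\epsilon u(1-u)$ satisfies $\underline p\le\bar p$ and $S[\underline p]\ge c$, because the term $h/\underline p$ dominates. For $U=p^2/2$, Eq.~(\ref{S}) reads
\begin{equation}\label{U}
\delta U''=c+f'-b'\sqrt{2U}-\frac{h+bU'}{\sqrt{2U}}~,
\end{equation}
and $\underline p^2/2\le\bar p^2/2$ are a lower and an upper solution. Nagumo's theorem \cite{dch} gives a solution between ordered lower and upper solutions on a compact interval, provided the right side is continuous between them and grows at most quadratically in $U'$. It applies on each interval $[1/n,1-1/n]$.

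For these solutions $(\delta U'+bp)'=c+f'-h/p$ is bounded uniformly in $n$. Hence $U'$ is uniformly bounded, and $U''$ is locally uniformly bounded. A subsequence converges to a solution on $(0,1)$ with $\underline p\le p\le\bar p$. Since $\delta U'+bp$ is Lipschitz, $U'$ has limits at $0$ and $1$. They vanish because $U=O(u^2(1-u)^2)$. The solution of $\phi'=p(\phi)$ is then defined on the whole line, and $\phi''=U'(\phi)\to0$ at both ends. It is a kink. This also proves $c_*\ge\max(c_0,c_1)$.

To reach $c_*$, let $c_*<c\le c_*+1$. The quantity $\delta p_cp_c'+bp_c$ vanishes at $u=0$ and its derivative is at most a constant $C$ independent of $c$. Integrating twice and enlarging $C$,
\[
p_c(u)^2\le Cu^2+Cu\max_{[0,u]}p_c~,
\]
so $p_c\le C'u$. In the same way $p_c\le C'(1-u)$. Comparison gives $p_c\ge p_{c_*+1}$. The preceding compactness argument, with $c\downarrow c_*$, yields a kink with velocity $c_*$. In particular the infimum is attained.

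\medskip\noindent{\em The slowest kink.}
If $c>c_*$, comparison gives $|p_c'(j)|\le|p_{c_*}'(j)|$, while $\gamma_j(p_c'(j))=c>c_*=\gamma_j(p_{c_*}'(j))$. By convexity, (\ref{crit}) fails at both ends.

Conversely, suppose that (\ref{crit}) fails at both ends. Let $q(y)$ be bounded with two bounded continuous derivatives, and view it as a function of $u=\phi(y)$. For small $\epsilon$ we have $p_c(1+\epsilon q)\in\cP$ and, uniformly in $u$,
\[
S[p_c(1+\epsilon q)]=c+\epsilon\,{\cal M}q+O(\epsilon^2)~,\qquad
{\cal M}=(D+r)(\delta D+2\delta r+b)-m~.
\]
The zeroth order coefficient of ${\cal M}$ tends to $p_c'(j)\gamma_j'(p_c'(j))<0$. So at each end the limit operator has one positive and one negative characteristic root. By Palmer's theorem \cite{pal}, an operator with hyperbolic limits of equal unstable dimension is Fredholm of index zero from $C_b^2$ to $C_b$.

If ${\cal M}q=0$, put $Y=p_c^2q$ and $J=\delta\,dY/du+bY/p_c$. Both vanish at $u=0,1$, and $dJ/du=hY/p_c^3$. The argument used for comparison, applied to $\pm Y$, gives $Y=0$. Thus ${\cal M}$ is invertible. Solving ${\cal M}q=-1$ and taking $\epsilon>0$ small, we obtain $c_*<c$. This completes the proof of Theorem 1.

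\section{The Linearized Equation}\label{sec:lin}

The operator $L$ is not self-adjoint, so complex eigenvalues must be excluded. We do this with an invariant cone in $\mathbb C^3$. The idea is suggested by the Gantmacher-Krein theory of oscillation kernels \cite{gk}, but the proof is direct.

With $r$ and $m$ as in (\ref{rm}), set
\[
z=v'-rv~,\qquad W=\delta z'+(\delta r+b)z~.
\]
If $v=\phi'\zeta$, then $z=\phi'\zeta'$, and Eq.~(\ref{ode}) gives $\delta v''+(bv)'-(c+f')v=W-h(\phi)\zeta$. Differentiating, we obtain $Lv=W'-mz$. The equation $Lv=\lambda v$ is therefore
\begin{equation}\label{sys}
v'=rv+z~,\qquad\delta z'=W-(\delta r+b)z~,\qquad W'=mz+\lambda v~.
\end{equation}
If $v\in L^2(0,\infty)$, then $v$, $v'$ and $v''$ tend to zero at $+\infty$, since the coefficients of $L$ are bounded. Hence
\begin{equation}\label{Wzero}
W(+\infty)=0~.
\end{equation}
In each case to be excluded we show that $|W|$ is positive and nondecreasing, which contradicts (\ref{Wzero}).

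At $-\infty$ the coefficients of $L$ converge exponentially to those of $\chi_0(D)$. So $Lv=\lambda v$ has a basis of solutions equal to $y^ie^{\mu y}$ up to exponentially small relative errors, where $\chi_0(\mu)=\lambda$ and $i$ is less than the multiplicity of $\mu$. These expansions may be differentiated \cite[Ch.~X]{har}. Further,
\[
\re\chi_0(\eta+i\xi)=-\eta(c-c_0)-(3\delta\eta+b(0))\,\xi^2~,
\]
and $2\delta\eta+b(0)=h'(0)/\eta^2>0$. For $\re\lambda\ge0$, $\lambda\ne0$, no root of $\chi_0(\mu)=\lambda$ lies on the line $\re\mu=\eta$. Continuation to large positive $\lambda$ shows that exactly one root $\mu$ lies to its right. The hypothesis of Theorem 2 thus gives $v\sim e^{\mu y}$, up to a constant factor. Let $r_0=r(-\infty)$, and let $\tilde r$ be the other positive root of $\chi_0$, counted with multiplicity. Since $r_0+\tilde r+\mu_n=-b(0)/\delta$,
\begin{equation}\label{ratios}
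z/v\to\mu-r_0~,\qquad W/z\to\delta(\mu-\tilde r-\mu_n)\qquad(y\to-\infty)~.
\end{equation}

\medskip\noindent{\em Nonreal $\lambda$.}
By conjugation we may assume $\vartheta=\arg\lambda\in(0,\pi/2]$. On each horizontal line in the upper half-plane there is exactly one $\mu$ with
\[
\arg(\mu-r_0)+\arg(\mu-\tilde r)+\arg(\mu-\mu_n)=\vartheta~,
\]
and it has $\re\mu>\mu_+$. These points form a curve from $\mu_+$ to infinity, along which $|\chi_0|$ takes every positive value. The root in (\ref{ratios}) therefore lies on this curve. As $\mu_n<0$, we have $0<\arg(\mu-\tilde r-\mu_n)<\arg(\mu-\tilde r)$. So for $y$ near $-\infty$ the angles
\[
\vartheta_1=\arg\frac zv~,\qquad\vartheta_2=\arg\frac Wz~,\qquad\vartheta_3=\arg\frac{\lambda v}{W}
\]
are positive and have sum $\vartheta$.

Let $(-\infty,y_1)$ be the maximal interval on which $v,z,W$ are nonzero and the three angles have this property. On it $\cos\vartheta_i\ge0$, so (\ref{sys}) gives
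\begin{gather*}
|v|'\ge r|v|~,\qquad|z|'\ge-(r+b/\delta)|z|~,\\
|W|'=m|z|\cos\vartheta_2+|\lambda v|\cos\vartheta_3\ge0~.
\end{gather*}
If $y_1$ were finite, none of $v,z,W$ could vanish there. Also
\begin{gather*}
(\arg v)'=\Big|\frac zv\Big|\sin\vartheta_1~,\qquad
(\arg z)'=\frac1\delta\Big|\frac Wz\Big|\sin\vartheta_2~,\\
(\arg W)'=\Big|\frac{\lambda v}W\Big|\sin\vartheta_3-m\Big|\frac zW\Big|\sin\vartheta_2~.
\end{gather*}
Taking differences, we see that every negative term in $\vartheta_i'$ contains the factor $\sin\vartheta_i$. Thus $\vartheta_i'\ge-C\vartheta_i$ near $y_1$, and no angle vanishes at $y_1$ either. Hence $y_1=+\infty$, and $|W|$ is nondecreasing on the whole line.

\medskip\noindent{\em Positive $\lambda$.}
Here $\mu>\mu_+$, so $v,z,W>0$ near $-\infty$ by (\ref{ratios}). The off-diagonal coefficients of (\ref{sys}) are nonnegative. The three functions therefore stay positive, and $W$ increases.

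\medskip\noindent{\em The case $\lambda=0$.}
The hypothesis now gives $v\sim e^{\mu_+y}$, and such solutions span one dimension. This is also true for $c=c_0$, where the condition $o(|y|)$ excludes $ye^{\eta y}$. Since $L\phi'=0$, for a steep kink $v$ is a multiple of $\phi'$.

If the kink is not steep, then $\phi'\sim Ke^{\mu_-y}$ for $c>c_0$ and $\phi'\sim K|y|e^{\eta y}$ for $c=c_0$, with $K>0$. In both cases
\[
\phi'z=\phi'v'-\phi''v\sim K'e^{(\mu_++\mu_-)y}~,\qquad
\phi'W=(\delta D+b)(\phi'z)\sim-\delta\mu_n\,\phi'z~,
\]
with $K'>0$. So $z,W>0$ near $-\infty$. The last two equations of (\ref{sys}) keep them positive, and $W$ increases.

Finally, let the kink be pushed, with $\phi'\sim Ke^{\mu_+y}$, and suppose that $Lv=\phi'$ with $v$ real and $\omega v\in L^2$. Variation of constants gives
\[
v=\Big(\frac{Ky}{\chi_0'(\mu_+)}+K'\Big)e^{\mu_+y}+O(e^{(\mu_++\epsilon)y})
\]
for some $\epsilon>0$. So $z\sim\phi'/\chi_0'(\mu_+)>0$ and $W\sim(2\delta\mu_++b(0))z>0$ near $-\infty$. Now $W'=mz+\phi'$, and again $W$ increases, while (\ref{Wzero}) still holds. Theorem 2 is proved.

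\section{The Nonlinear Equation}\label{sec:non}

We turn to Theorem 3, so $b=\nu\ge0$. As in the work of Kato \cite{kat} and of Pego and Weinstein \cite{pw} on the KdV equation, the exponential weight turns dispersion into dissipation. This is why $\nu=0$ is allowed. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$, and the constants $C,\kappa>0$ may change from line to line.

\medskip\noindent{\em The weighted operator.}
Put $\tau=-\omega'/\omega=\eta/(1+e^{\eta y})$ and $\cL=\omega L\omega^{-1}$, with domain $H^3$. Then
\[
\cL w=\delta w'''+(aw')'+a_1w'+a_0w~,\qquad a=\nu+3\delta\tau>0~.
\]
The coefficients converge exponentially at both ends, with all derivatives. In particular $a_0(-\infty)=-\eta(c-c_0)$ and $a_0(+\infty)=h'(1)<0$. Define
\[
\rho=\begin{cases}1~,&c>c_0~,\\ \omega^{-1/3}~,&c=c_0~,\end{cases}\qquad
\|w\|_*^2=\int\big(a|w'|^2+\rho^2|w|^2\big)\,dy~.
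\]
For $c=c_0$ the coefficients converge at $-\infty$ at the rate $|y|e^{\eta y}$. In either case, then, their deviations from the limits and their derivatives are $o(\rho^2)$ at both ends.

We claim that there are a bounded interval $I$ and a constant $M$ with
\begin{equation}\label{gar}
\re\langle\cL w,w\rangle\le-\kappa\|w\|_*^2+M\|w\|_{L^2(I)}^2~.
\end{equation}
The left side equals $\int[-a|w'|^2+(a_0-a_1'/2)|w|^2]$, which settles the case $c>c_0$. For $c=c_0$ we use in addition that $a$ has a positive lower bound on $y\le0$, and that
\[
\int_{-\infty}^0\rho^2|w|^2\le C\int_{-\infty}^0|w'|^2+C\int_{-1}^0|w|^2~.
\]
This inequality follows from $|w(y)-w(0)|^2\le|y|\int_y^0|w'|^2$ and the exponential decay of $\rho$.

Let $1_I$ be the indicator function of $I$. By (\ref{gar}), $\cL_0=\cL-M1_I$ is a dissipative perturbation, of relative bound zero, of the skew-adjoint operator $\delta D^3$. It generates a contraction semigroup, and
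\begin{equation}\label{free}
\int_0^\infty\|e^{t\cL_0}w_0\|_*^2\,dt\le C\|w_0\|^2~.
\end{equation}
Multiplication by $1_I$ is compact from $H^3$ to $L^2$. So $\cL-\lambda$ is Fredholm of index zero for $\re\lambda>0$, and also for $\lambda=0$ if $c>c_0$.

For a pushed kink, Theorem 2 shows that $e=\omega\phi'$ spans the kernel of $\cL$ and is not in its range. There is then a real $\psi$ with $\cL^*\psi=0$ and $\langle e,\psi\rangle=1$, and we set $\Pi w=\langle w,\psi\rangle e$. For the other kinks we set $\psi=0$ and $\Pi=0$.

\medskip\noindent{\em The resolvent estimate.}
We show that
\begin{equation}\label{res}
\|w\|_*\le C\,\|\rho^{-1}(\lambda-\cL+\Pi)w\|\qquad(\re\lambda\ge0,\ w\in H^3)~.
\end{equation}
If not, there are $\lambda_i$ and $w_i$ with $\|w_i\|_*=1$ for which the norm on the right tends to zero. By (\ref{gar}),
\[
\kappa\le M\|w_i\|_{L^2(I)}^2+C|\langle w_i,\psi\rangle|+o(1)~.
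\]
A subsequence converges weakly for $\|\cdot\|_*$ and strongly in $L^2_{\rm loc}$, and by this inequality its limit $w$ is nonzero. If $|\lambda_i|\to\infty$, division of the equation by $\lambda_i$ gives $w=0$ as a distribution. So we may assume $\lambda_i\to\lambda$, and $(\cL-\Pi)w=\lambda w$.

In the pushed case $w\in L^2$, hence $w\in H^3$. Applying $\Pi$ gives $(\lambda+1)\Pi w=0$. Thus in all cases $\Pi w=0$ and $\cL w=\lambda w$. The bound $\|w\|_*\le1$ gives $w\in L^2(0,\infty)$ and $w=O(|y|^{1/2})$ at $-\infty$. By Theorem 2 the kink is steep and $w$ is a multiple of $\omega\phi'$. As threshold kinks are excluded, the kink is pushed. But then $w=\Pi w=0$, a contradiction.

Next let $w$ solve $w_t=(\cL-\Pi)w+F$ on $[0,T]$. We deduce that
\begin{equation}\label{time}
\int_0^T\|\rho w\|^2dt\le C\|w(0)\|^2+C\int_0^T\|\rho^{-1}F\|^2dt~,
\end{equation}
with $C$ independent of $T$. Extend $F$ by zero for $t>T$ and write $w=w_1+w_2$, with $w_1=e^{t\cL_0}w(0)$. Then $w_2$ has zero data and forcing $G=F+(M1_I-\Pi)w_1$. By (\ref{free}), both $\int_0^\infty\|\rho w_1\|^2$ and $\int_0^\infty\|\rho^{-1}G\|^2$ are bounded by the right side of (\ref{time}). The Laplace transforms satisfy $\hat w_2=(\lambda-\cL+\Pi)^{-1}\hat G$ for large $\re\lambda$. By (\ref{res}) and the Fredholm property, this expression is analytic for $\re\lambda>0$ and obeys $\|\rho\hat w_2\|\le C\|\rho^{-1}\hat G\|$ there. The Paley-Wiener and Plancherel theorems give (\ref{time}).

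\medskip\noindent{\em The perturbation equation.}
Write $u=\phi(y)+v(y,t)$ with $y=x+ct+s(t)$, and put $w=\omega v$. We choose $s(0)=0$ and $\dot s=\langle w,\psi\rangle$. By Taylor's formula,
\begin{gather}
w_t=(\cL-\Pi)w+F~,\qquad F=Aw'+Bw~,\label{w}\\
A=v\,A_0(y,v)-\dot s~,\qquad B=v\,B_0(y,v)-\tau\dot s~,\nonumber
\end{gather}
where $A_0$ and $B_0$ are bounded with all derivatives for $|v|\le1$. This is a KdV type equation with a second order term of the dissipative sign. The standard energy method \cite{bs,kat} gives a unique local solution in $H^2$, which continues while its $H^2$ norm stays bounded. It is a limit of smooth solutions, which justifies the computations below.

Let
\[
E=\|w\|^2+\|w''\|^2~,\qquad Q=\|w\|_*^2+\|w''\|_*^2~.
\]
Since $|\rho'|\le C\rho$, integration by parts shows that $Q$ controls $\|\rho w^{(i)}\|^2$ for $i=0,1,2$. Since $\omega^{-1}\le\rho^2$, we have $|v^{(i)}|\le C\rho^2\sum_{l\le i}|w^{(l)}|$. Also $|\dot s|\le C\|w\|$, and $\dot s=0$ unless $\rho=1$. We combine these facts with $\|w\|_{W^{1,\infty}}\le CE^{1/2}$ and
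\[
\langle F'',w''\rangle=\int\Big[\frac32A'(w'')^2+A''w'w''+(Bw)''w''\Big]dy~.
\]
For small $E$ the result is
\begin{equation}\label{nl}
\|\rho^{-1}F\|^2\le CEQ~,\qquad|\langle F,w\rangle|+|\langle F'',w''\rangle|\le CE^{1/2}Q~.
\end{equation}

For the linear terms we apply (\ref{gar}) to $w$ and to $w''$. After one integration by parts, $\langle(\cL w)''-\cL w'',w''\rangle$ is a quadratic form in $w,w',w''$ whose coefficients are derivatives of $a,a_1,a_0$. These are $o(\rho^2)$, so outside a large bounded interval they contribute an arbitrarily small multiple of $Q$. On a bounded interval $I'$ both $a$ and $\rho$ have positive lower bounds. Interpolation between $w$ and $w'''$ then gives $\|w\|_{H^2(I')}^2\le\epsilon Q+C_\epsilon\|\rho w\|^2$ for every $\epsilon>0$. The terms containing $\Pi$ are bounded by $C\|\rho w\|^2$, because $e\in H^4$ and $\rho=1$ when $\Pi\ne0$. Hence
\begin{equation}\label{en}
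\dot E\le-\kappa Q+C\|\rho w\|^2+CE^{1/2}Q~.
\end{equation}

Integrate (\ref{en}) and insert (\ref{time}) and (\ref{nl}). As long as $E$ stays below a small fixed constant, the nonlinear terms are absorbed, and
\begin{equation}\label{fin}
E(T)+\int_0^TQ\,dt\le CE(0)~.
\end{equation}
By continuity, for small $E(0)$ the solution is global and (\ref{fin}) holds for all $T$. It also holds from any later starting time.

\medskip\noindent{\em Decay.}
If $c>c_0$, then $Q\ge E$, so $\int_t^\infty E\le CE(t)$. This integral therefore decays exponentially. So does $E$, since $E(t+1)\le C\int_t^{t+1}E$. In the pushed case $s(t)$ converges exponentially to some $s_\infty=O(\varepsilon)$. We may replace $s(t)$ by $s_\infty$, because $\omega\phi'\in H^2$ and small translations are uniformly bounded in the weighted norm.

If the kink is pulled, then $s=0$, and $Q\ge\kappa\|w'\|^2$ because $a+\rho^2$ has a positive lower bound. So $\|w'\|^2$ is integrable in time. Its derivative $-2\langle w'',w_t\rangle$ is bounded by $CE$, as the third order term in (\ref{w}) drops out. Hence $\|w'\|\to0$, and $\|w\|_{L^\infty}^2\le\|w\|\,\|w'\|\to0$. Theorem 3 is proved.

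\section{Conclusion}\label{sec:con}

Chiral kinks of the gKdVBH equation need no relation between $f$, $g$ and $h$. For the handedness singled out by the sign of $\delta$, every monostable source gives a half-line of velocities, with one kink and one field theory potential for each. The positivity of $h$ between the end states yields both a comparison principle for the potential and an invariant cone for the eigenvalue problem. Together they carry the classical existence and stability theory over to dispersion of any strength.

Nonlinear stability is not proved here for threshold kinks or for nonconstant $b$, although Theorems 1 and 2 cover both. The number $c_*$ is the minimal velocity of monotone waves, and slower fronts with oscillating tails are not excluded. We have not treated the opposite handedness in the presence of diffusion, the conservative case $h=0$, or the coupled systems of Ref.~\cite{br}.

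\begin{thebibliography}{99}
\bibitem{saa} W. van Saarloos, Phys. Rep. {\bf 386}, 29 (2003).
\bibitem{hr} K. P. Hadeler and F. Rothe, J. Math. Biol. {\bf 2}, 251 (1975).
\bibitem{sat} D. H. Sattinger, Adv. Math. {\bf 22}, 312 (1976).
\bibitem{gal} Th. Gallay, Nonlinearity {\bf 7}, 741 (1994).
\bibitem{br} D. Bazeia and E. P. Raposo, {\em Travelling wave solutions in nonlinear diffusive and dispersive media}, preprint MIT-CTP-2734 (1998).
\bibitem{koc} H. Ko\c{c}ak, Chaos {\bf 30}, 093143 (2020).
\bibitem{fnp} R. Folino, A. Naumkina and R. G. Plaza, arXiv:2402.07789.
\bibitem{kp} A. Kansal and A. K. Pandey, arXiv:2606.27185.
\bibitem{kh} N. Kopell and L. N. Howard, Adv. Math. {\bf 18}, 306 (1975).
\bibitem{tol} J. F. Toland, Proc. Roy. Soc. Edinburgh A {\bf 109}, 23 (1988).
\bibitem{gala} V. A. Galaktionov, arXiv:1210.5084.
\bibitem{cao} Y. Cao, H. Chen, C. Jin and J. Yin, arXiv:2609.34368.
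\bibitem{as} M. Avery and A. Scheel, arXiv:2012.02722; see also arXiv:2012.06443.
\bibitem{ag} M. Avery and L. Gar\'enaux, arXiv:2009.01506.
\bibitem{bbhy} B. Barker, J. C. Bronski, V. M. Hur and Z. Yang, arXiv:2112.04700.
\bibitem{ceks} G. Chen, N. Eun, M.-J. Kang and Y. Shen, arXiv:2602.22652.
\bibitem{har} P. Hartman, {\em Ordinary Differential Equations} (Wiley, New York, 1964).
\bibitem{dch} C. De Coster and P. Habets, {\em Two-Point Boundary Value Problems: Lower and Upper Solutions} (Elsevier, Amsterdam, 2006).
\bibitem{pal} K. J. Palmer, J. Differential Equations {\bf 55}, 225 (1984).
\bibitem{gk} F. R. Gantmacher and M. G. Krein, {\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).
\bibitem{kat} T. Kato, Adv. Math. Suppl. Stud. {\bf 8}, 93 (1983).
\bibitem{pw} R. L. Pego and M. I. Weinstein, Commun. Math. Phys. {\bf 164}, 305 (1994).
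\bibitem{bs} J. L. Bona and R. Smith, Phil. Trans. Roy. Soc. London A {\bf 278}, 555 (1975).
\end{thebibliography}

\end{document}
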